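\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\oN}{\overline{N}}
\newcommand{\oP}{\overline{P}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}

\title{Uniformly stable polarizations of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth del Pezzo surface $S$ with a polarization $L$ such that $(K_S\cdot L)^2\le 5L^2$ is uniformly $K$-stable and has a constant scalar curvature K\"ahler metric in $c_1(L)$. The assertion fails if $5$ is replaced by any number greater than $6$.
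\end{abstract}

\sloppy
\maketitle

\section{Introduction}
\label{section:intro}

The Yau--Tian--Donaldson program relates constant scalar curvature K\"ahler (cscK) metrics on a complex polarized manifold to its $K$-stability. Whether a given polarization is stable is hard to decide even for a smooth del Pezzo surface $S$. The toric case, in which $K_S^2\ge 6$, is covered by the work of Donaldson \cite{Donaldson}. If $K_S^2\le 5$, then $S$ is K\"ahler--Einstein by \cite{Tian}, and perturbation and gluing give cscK metrics in some other classes \cite{LS,AP}, but without explicit bounds on these classes.

For an ample $\mathbb{Q}$-divisor $L$ on $S$, put
$$
\nu(L)=\frac{-K_S\cdot L}{L^2},\qquad V(L)=\frac{(K_S\cdot L)^2}{L^2}.
$$
By the Hodge index theorem $V(L)\ge K_S^2$, with equality only on the anticanonical ray. Cheltsov and Martinez-Garcia proved in \cite{CMG1} that $(S,L)$ is $K$-stable and cscK if $K_S^2\le 2$ and $-K_S-\frac23\nu(L)L$ is nef; for degree one see also \cite{HongWon}. Their hypothesis forces $V(L)\le\frac98K_S^2\le\frac94$. It comes from Dervan's criterion \cite{Dervan}, which uses the $\alpha$-invariant and which, as they show, never applies in degree at least four. Related sufficient conditions are given in \cite{LSY,Zhang}. More recently, Li and Wang \cite{LiWang} and Zhang and Zhou \cite{ZZ} proved that $K$-polystability is equivalent to the existence of a cscK metric in the \emph{controlled cone}, which is given by $V(L)<\frac32K_S^2$.

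We prove the following result.

\begin{theorem}
\label{theorem:main}
Let $S$ be a smooth del Pezzo surface, and let $L$ be an ample $\mathbb{Q}$-divisor on $S$ such that
$$
(K_S\cdot L)^2\le 5L^2.
$$
Then $(S,L)$ is uniformly $K$-stable, and $c_1(L)$ contains a cscK metric.
\end{theorem}

The hypothesis defines a convex cone, which contains $-K_S$ whenever $S$ is not toric. If $K_S^2\le 3$, it contains the whole controlled cone. The theorem can also be put in the form used in \cite{CMG1}. Indeed, the square of $-K_S-c\nu(L)L$ is $K_S^2-(2c-c^2)V(L)$, which gives

\begin{corollary}
Suppose that $K_S^2\le 5$ and that $-K_S-c\nu(L)L$ is nef for some $c\ge 1-\sqrt{1-K_S^2/5}$. Then $(S,L)$ is uniformly $K$-stable, and $c_1(L)$ contains a cscK metric.
\end{corollary}

So the constant $\frac23$ in \cite{CMG1} can be lowered to $\frac19$ in degree one and to $\frac14$ in degree two, and their theorem holds as stated in degrees three and four.

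\begin{example}
Let $E_1,\ldots,E_6$ be disjoint lines on a smooth cubic surface, and let $L=-K_S+b\sum E_i$ with $b\in\mathbb{Q}_{\ge0}$. Stability is proved in \cite{CMG1} for $b\le\frac1{10}$. Theorem~\ref{theorem:main} gives it for $b\le\frac{2+\sqrt{15}}{11}\approx 0.53$.
\end{example}

The constant in Theorem~\ref{theorem:main} cannot be raised by much. The test configurations of \cite{CMG2} easily give

\begin{theorem}
\label{theorem:unstable}
Let $S$ be any smooth del Pezzo surface with $K_S^2\le 5$, and let $c>6$. Then $S$ has an ample $\mathbb{Q}$-divisor $L$ such that $(K_S\cdot L)^2<cL^2$ and $(S,L)$ is $K$-unstable.
\end{theorem}

Thus the best constant lies between $5$ and $6$. We expect that it is $6$, but we have not been able to prove this.

Our proof uses the divisorial stability of Boucksom and Jonsson \cite{BJ}, which extends the valuative stability of Dervan and Legendre \cite{DL}. On a surface it becomes an integral inequality along a growing family of effective divisors. While the support of the family is a simple tree of rational curves, we estimate the integrand in terms of a log canonical threshold. This step is modelled on the comparison of the Donaldson--Futaki and Ding invariants of Fano varieties \cite{Berman,Fujita}. Once the support is large, we show that the rest of the integral cannot cancel what has been gained.

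Section~\ref{section:preliminaries} contains the reduction to the integral inequality. The two stages are treated in Sections~\ref{section:trees} and~\ref{section:large}, and they are combined in Section~\ref{section:proof}. Theorem~\ref{theorem:unstable} is proved in Section~\ref{section:unstable}. Some elementary inequalities are collected in Appendix~\ref{section:inequalities}.

\section{Preliminaries}
\label{section:preliminaries}

Let $S$ and $L$ be as in Theorem~\ref{theorem:main}. Put $K=K_S$, $d=K^2$ and $V=V(L)$. After replacing $L$ by $\nu(L)L$, we have
$$
L^2=-K\cdot L=V,\qquad 1\le d\le V\le 5.
$$
Below $\pi\colon Y\to S$ is a birational morphism from a smooth projective surface, and we write $K$ and $L$ also for $\pi^*K$ and $\pi^*L$. The log discrepancy of a prime divisor $E\subset Y$ is denoted by $A(E)$. We put $u_+=\max\{u,0\}$.

A \emph{divisorial measure} is a probability measure $\mu=\sum\mu_i\delta_{v_i}$ on finitely many distinct valuations, with all $\mu_i>0$. Each $v_i$ is either trivial, and then $A(v_i)=0$, or is $\frac1{b_i}\ord_{E_i}$ with $E_i\subset Y$ and $b_i\in\mathbb{Q}_{>0}$, and then $A(v_i)=A(E_i)/b_i$. Given real numbers $c=(c_i)$, let $\Gamma_t$ be the coefficientwise maximum of the divisors $b_i(t-c_i)_+E_i$. Let $c_\infty=c_i$ if $v_i$ is trivial, and let $c_\infty=+\infty$ if there is no such $i$. Put
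$$
\mathcal{E}_L(c)=\min_ic_i+\frac1{L^2}\int_{\min_ic_i}^{c_\infty}\vol(L-\Gamma_t)\,dt.
$$
By \cite[\S\S2, 4]{BJ}, the energy and the $\beta$-invariant of $\mu$ are
$$
\|\mu\|_L=\sup_c\Big(\mathcal{E}_L(c)-\sum\mu_ic_i\Big),\qquad
\beta(\mu)=\sum\mu_iA(v_i)+\frac{d}{ds}\Big|_{s=0}\|\mu\|_{L+sK}.
$$

\begin{theorem}[{\cite{BJ,Li}}]
\label{theorem:BJ}
If there is $\epsilon>0$ such that $\beta(\mu)\ge\epsilon\|\mu\|_L$ for all divisorial measures $\mu$, then $(S,L)$ is uniformly $K$-stable, and $c_1(L)$ contains a cscK metric.
\end{theorem}

Here \cite{BJ} shows that the hypothesis is equivalent to uniform $K$-stability for filtrations. The metric is then provided by \cite{Li}, which builds on \cite{ChenCheng}.

\begin{definition}
A \emph{path} is a family $(N_t)_{0\le t\le T}$ of effective $\mathbb{R}$-divisors on some $Y$ such that $N_0=0$, the coefficients of $N_t$ are continuous and convex in $t$, and $P_t=L-N_t$ is nef and big for $t<T$.
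\end{definition}

The coefficients of a path are non-decreasing. We usually omit the index $t$. With a path we associate the following functions of $t$:
\begin{gather*}
x=P^2,\qquad y=V-x,\qquad q=N\cdot P,\qquad k=-K\cdot N,\qquad a=-K\cdot P=V-k,\\
h=\sum_{E\subset\mathrm{Supp}(N)}A(E)\,P\cdot E,\qquad \lambda=a-h,\qquad \xi=2k-N^2,\qquad m=\max_{E\subset Y}\frac{\ord_E(N)}{A(E)}.
\end{gather*}
Note that $y=2q+N^2$ and $q=L\cdot P-x\le y$. The function $m$ is convex and non-decreasing.

\begin{lemma}
\label{lemma:reduction}
To prove Theorem~\ref{theorem:main}, it is enough to find $\epsilon>0$ such that every path satisfies
\begin{equation}
\label{equation:goal}
\int_0^T(x-\lambda)\,dt\ge\epsilon\int_0^Ty\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\mu$. The function $\mathcal{E}_L(c)-\min c_i$ is continuous, bounded and invariant under adding a constant to all $c_i$. Hence the supremum defining $\|\mu\|_L$ is attained at some $c$ with $\min c_i=0$. Let $T$ be the supremum of all $t\le c_\infty$ such that $L-\Gamma_t$ is big. For $t<T$, let $P_t=L-N_t$ be the positive part of the Zariski decomposition of $L-\Gamma_t$. Then $N_t$ is the smallest divisor such that $N_t\ge\Gamma_t$ and $L-N_t$ is nef. So its coefficients are convex and bounded, and we obtain a path by continuity at $T$. The components of $N_t-\Gamma_t$ are orthogonal to $P_t$.

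The volume is locally Lipschitz, and its differential at $L-\Gamma_t$ is the intersection with $2P_t$. For small $s>0$, let $c^s_i=c_i+sA(v_i)$. Replacing $c$ by $c^s$ changes each coefficient $\ord_E(\Gamma_t)$ to $(\ord_E(\Gamma_t)-sA(E))_+$. Since $(L+sK)^2=V-2sV+O(s^2)$, discarding the integral over $t>T$ we get
$$
\beta(\mu)\ge\liminf_{s\to0^+}\frac{\mathcal{E}_{L+sK}(c^s)-\mathcal{E}_L(c)}{s}\ge\frac2V\int_0^T\big(x+K\cdot P+h\big)\,dt=\frac2V\int_0^T(x-\lambda)\,dt.
$$
For $\rho>1$, the maximality of $c$ gives
$$
\mathcal{E}_L(c)+(\rho-1)\sum\mu_ic_i\ge\mathcal{E}_L(\rho c)\ge\frac{\rho}{V}\int_0^T\vol(L-\rho\Gamma_t)\,dt.
$$
Differentiating at $\rho=1$, we get $\|\mu\|_L\le\frac2V\int_0^Tq\,dt\le\frac2V\int_0^Ty\,dt$. Now apply Theorem~\ref{theorem:BJ}.
\end{proof}

From now on we fix a path. Pulling it back to a blow up of $Y$ does not change $x$, $y$ or $\lambda$. So we assume that the union of $\mathrm{Supp}(N_T)$ and the exceptional curves has simple normal crossings. An exceptional curve $E\not\subset\mathrm{Supp}(N)$ has $0\le P\cdot E=-N\cdot E\le0$. Thus all exceptional curves may be included in the sum defining $h$.

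Let $t<T$. Put $\oN=\pi_*N$, $\oP=L-\oN$ and $D=\mathrm{Supp}(\oN)$. Then $\oP$ is nef and big, so that $0<a\le V$. Write $N=\pi^*\oN+Z$. The divisor $Z$ is exceptional, and it is effective because $-Z$ is $\pi$-nef. With $e=-Z^2\ge0$, we have
$$
\oP^2=x+e,\qquad q=\oN\cdot\oP+e,\qquad N^2=\oN^2-e.
$$
If $B\subset D$ is a reduced curve with at worst nodes, then $(S,B)$ is log canonical, so that
\begin{equation}
\label{equation:nodal}
h\ge B\cdot\oP.
\end{equation}

\begin{lemma}
\label{lemma:tangent}
Let $t'\in[0,T]$. Then $(t-t')\dot y\ge2\big(q-m(t')h\big)$ for almost all $t$.
\end{lemma}

\begin{proof}
For almost all $t$, the derivative $\dot N_t$ exists and is supported on $N_t$, and $\dot y=2P_t\cdot\dot N_t$. By convexity $N_t+(t'-t)\dot N_t\le N_{t'}$. So the coefficient of each $E$ on the left is at most $m(t')A(E)$. Now intersect with $P_t$.
\end{proof}

\begin{lemma}
\label{lemma:Hodge}
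Let $M$ be a nef class on $S$ with $b=-K\cdot M>0$. Then $2L\cdot M\ge b+\frac VbM^2$. In particular,
\begin{equation}
\label{equation:Hodge}
q+\frac x2\ge\frac a2+\frac e2+\frac{k(x+e)}{2a}\qquad\text{and}\qquad\xi\ge k.
\end{equation}
\end{lemma}

\begin{proof}
The Gram determinant of $-K$, $L$, $M$ is
$$
d\big(VM^2-(L\cdot M)^2\big)+V\big(2bL\cdot M-b^2-VM^2\big).
$$
By the Hodge index theorem it is non-negative, while its first term is not positive. This proves the first claim. Taking $M=\oP$, for which $L\cdot M=q+x$, gives the first inequality in \eqref{equation:Hodge}. Then $\xi=2k+2q+x-V\ge 2k+a-V=k$.
\end{proof}

\begin{lemma}
\label{lemma:Corti}
Suppose that $D$ has simple normal crossings. Then there is a point $o\in S$ such that $e\ge4(m-n_1)(m-n_2)$, where $n_1,n_2\le m$ are the coefficients in $\oN$ of the components of $D$ through $o$, missing components being counted with coefficient $0$.
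\end{lemma}

\begin{proof}
We may assume that $m>0$. Let $E$ compute $m$. If $E$ is not exceptional, take any $o\in\pi(E)$. Otherwise let $o=\pi(E)$. We use Corti's inequality \cite[Theorem~3.1]{Corti}: if $B_1$ and $B_2$ are smooth transversal germs at $o$, $\mathcal{M}$ is a mobile linear system, $0\le\theta_1,\theta_2\le1$, and $(S,\theta_1B_1+\theta_2B_2+\theta\mathcal{M})$ is not log canonical at $o$, then $\theta^2(\mathcal{M}^2)_o>4(1-\theta_1)(1-\theta_2)$. Approximate $Z$ strictly from above by exceptional $\mathbb{Q}$-divisors $Z'$ such that $-Z'$ is $\pi$-ample. A multiple $lZ'$ is the base divisor of a mobile system $\mathcal{M}$ with $(\mathcal{M}^2)_o\le-l^2Z'^2$. Apply the inequality with $\theta_i=\frac{n_i}m$ and $\theta=\frac1{lm}$, and pass to the limit.
\end{proof}

By a \emph{conic class} $F$ we mean the class of a fibre of a conic bundle $S\to\mathbb{P}^1$. By a \emph{plane class} $\Lambda$ we mean the pull back of a line under a birational morphism $S\to\mathbb{P}^2$. We have $-K\cdot F=2$ and $-K\cdot\Lambda=3$. It is well known that these classes generate the nef cone of $S$. Indeed, up to the Weyl group this cone is generated by a plane class, a conic class, a sum of two conic classes, and pull backs of anticanonical classes of del Pezzo surfaces of degree at most six. On such a surface the anticanonical class is proportional to the sum of all conic classes.

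A conic bundle on $S$ has $8-d\le7$ singular fibres. Given a section $H$, we write them as $C_i+C_i'$, where $C_i$ meets $H$. Note that $H^2\ge-1$. For a class $M$, put $\sigma=M\cdot F$, $p_i=M\cdot C_i'$ and $\omega=M\cdot H-\frac{H^2+1}2\sigma$. Computing in the basis $H$, $F$, $C_i'$ gives
\begin{equation}
\label{equation:conic-bundle}
M^2=2\omega\sigma+\sigma^2-\sum p_i^2,\qquad -K\cdot M=2\omega+3\sigma-\sum p_i.
\end{equation}

We call a reduced curve \emph{wide} if its intersection with every conic class and every plane class is at least $2$.

\begin{definition}
\label{definition:large}
The divisor $N$ is \emph{large} if it is of one of the following types.
\begin{itemize}
\item[(I)] The divisor $K+D$ is pseudo-effective.
\item[(II)] There is a conic class $F$ with $D\cdot F=1$ and $L\cdot F\ge2$, the section $H\subset D$ has coefficient at least $\frac54$ in $\oN$, and $D$ contains at least four of the curves $C_i$.
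\item[(III)] The curve $D$ is wide and has at worst nodes, and $k\ge\frac72$.
\end{itemize}
\end{definition}

\section{Trees of rational curves}
\label{section:trees}

For $m=1+s\ge1$, let $\Delta(m)=\Delta_0(m)+\Delta_1(m)$, where
\begin{align*}
\Delta_0(m)&=(1-s)\Big(2-\frac s2+\frac74s^2\Big)=2-\frac52s+\frac94s^2-\frac74s^3&&\text{for }1\le m\le2,\\
\Delta_1(m)&=\frac38\Big(\frac{21}8-m\Big)^2&&\text{for }\tfrac{15}8\le m\le\tfrac{21}8,
\end{align*}
and each of the two functions is zero outside the indicated interval. Let
$$
g(m)=\begin{cases}
4m^2&\text{if }0\le m\le\frac12,\\
4m-1&\text{if }\frac12\le m\le1,\\
V+(5-V)(2-m)_+-\Delta(m)&\text{if }m\ge1.
\end{cases}
$$
This section is devoted to the following estimate.

\begin{proposition}
\label{proposition:small}
If $N$ is not large, then $\xi\ge g(m)$.
\end{proposition}

Suppose that $K+D$ is not pseudo-effective. Then $D\cdot F\le1$ for a conic class $F$, or $D\cdot\Lambda\le2$ for a plane class $\Lambda$. In the first case, $D$ lies in the union of a section and some fibres. In the second case, $D$ lies in the union of the exceptional curves of $S\to\mathbb{P}^2$ and the proper transform of a reduced conic. In both cases $D$ has simple normal crossings, its components are smooth and rational, and its dual graph is a forest. Let $o$, $n_1$, $n_2$ be given by Lemma~\ref{lemma:Corti}.

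\begin{lemma}
\label{lemma:tree}
Let $j$ be the number of nodes of $D$ different from $o$. For $\rho\ge\frac m2$, one has
$$
\xi+2(\rho-1)k\ge4\rho m-\rho^2+(2m-\rho-n_1-n_2)^2-j(m-\rho)_+^2.
$$
\end{lemma}

\begin{proof}
The left hand side is $-2\rho K\cdot\oN-\oN^2+e$. A component $C$ with coefficient $n_C\le m$ contributes to it
$$
2\rho n_C(C^2+2)-n_C^2C^2=2\rho n_C+n_C^2+(C^2+1)n_C(2\rho-n_C)\ge2\rho n_C+n_C^2,
$$
and a node $C\cap C'$ contributes $-2n_Cn_{C'}$. Since the dual graph is a forest, we can assign to each node different from $o$ one of its branches, so that the assigned curves are distinct and do not pass through $o$. A node and its curve together contribute at least $n_C^2-2(m-\rho)n_C\ge-(m-\rho)_+^2$. What remains is at least
$$
2\rho(n_1+n_2)+(n_1-n_2)^2+4(m-n_1)(m-n_2)=4\rho m-\rho^2+(2m-\rho-n_1-n_2)^2.\qedhere
$$
\end{proof}

Assume now that $N$ is not large. If $m\le1$, then Lemma~\ref{lemma:tree} with $\rho=1$ gives $\xi\ge g(m)$. If $m\ge3$, then $\rho=m$ gives $\xi\ge3m^2-10(m-1)>5\ge g(m)$. So we may assume that $m=1+s$ with $0\le s\le2$. Note that $g(m)\le5-\Delta(m)$.

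\begin{lemma}
If $D\cdot F\ge2$ for all conic classes $F$, then $\xi\ge5-\Delta(m)$.
\end{lemma}

\begin{proof}
If $o$ is not a node, then $n_1+n_2\le m$. Hence, if $D$ has at most $J$ nodes and $\frac m2\le\rho\le m$, then Lemma~\ref{lemma:tree} gives
$$
\xi\ge4\rho m-\rho^2-(J-1)(m-\rho)^2-2(\rho-1)k.
$$
A morphism $S\to\mathbb{P}^2$ blows up at most two points on a line and at most five on a smooth conic.

If $D$ is not wide, then $D\cdot\Lambda\le1$ for some $\Lambda$, and we can take $J=2$. For $m\le2$, the choice $\rho=1$ gives $5-\xi\le2-4s+s^2$, and Lemma~\ref{lemma:Delta}(1) applies. For $m\ge2$, the choice $\rho=\frac m2$ gives $\xi\ge\frac32m^2-5(m-2)>5$.

If $D$ is wide, then $k<\frac72$, because $N$ is not of type (III). Since $D\cdot\Lambda=2$ for some $\Lambda$, we can take $J=5$. For $s\le\frac12$, the choice $\rho=1$ gives $5-\xi\le2-4s+4s^2$. For $s\ge\frac12$, the choice $\rho=m-\frac12$ gives $5-\xi\le\frac34+2s-3s^2$. Now use Lemma~\ref{lemma:Delta}(2).
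\end{proof}

Thus we may assume that $D\cdot F\le1$ for a conic class $F$. Let $H$ be the section contained in $D$, or any section if there is none, and let $n$ be its coefficient in $\oN$. Let $\alpha_i$ and $\beta_i$ be the coefficients of $C_i$ and $C_i'$. We also index the smooth fibres that lie in $D$ or contain $o$, and for these we let $\alpha_i=\beta_i$ be the coefficient of the fibre. Put $z_i=\alpha_i-\beta_i$ and
$$
\eta_i=z_i^2+2(1-n)\alpha_i+2\beta_i=z_i^2-2(n-1)z_i+2(2-n)\beta_i.
$$
Then
\begin{equation}
\label{equation:fibres}
\xi=2n+n^2+(H^2+1)n(2-n)+\sum\eta_i+e.
\end{equation}
We drop the index $i$ for the fibre through $o$. By Lemma~\ref{lemma:Corti},
\begin{equation}
\label{equation:alternative}
e\ge4(m-n)(m-\alpha)\qquad\text{or}\qquad e\ge4(m-\alpha)(m-\beta),
\end{equation}
and the first inequality holds if this fibre is smooth.

\begin{lemma}
If $n\le\frac54$, then $\xi\ge5-\Delta(m)$.
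\end{lemma}

\begin{proof}
The expression
$$
2n+n^2+\eta=2(n+\alpha)+(n-\alpha)^2+\beta^2-2(\alpha-1)\beta
$$
is symmetric in $n$ and $\beta$. Moreover,
$$
2(n+\alpha)+(n-\alpha)^2+4(m-n)(m-\alpha)=2(n+\alpha)+(2m-n-\alpha)^2\ge4m-1,
$$
and $\beta^2-2(\alpha-1)\beta\ge-s^2$. So \eqref{equation:alternative} gives $2n+n^2+\eta+e\ge4m-1-s^2$. If the fibre through $o$ is smooth, then this bound improves by $(n-1)_+^2$, because
$$
\beta^2-2(\alpha-1)\beta=\alpha(2-\alpha)\ge\min\{0,1-s^2\}\ge(n-1)_+^2-s^2.
$$
The other fibres have $\eta_i\ge-(n-1)_+^2$ if they are singular, and $\eta_i\ge0$ if they are smooth. In both cases \eqref{equation:fibres} gives $5-\xi\le2-4s+s^2+6(n-1)_+^2$. Since $n-1\le\min\{s,\frac14\}$, we conclude by Lemma~\ref{lemma:Delta}(1).
\end{proof}

Now let $n\ge\frac54$, and put $\tau=L\cdot F\ge n$. As $N$ is not of type (II), either $\tau<2$, or $D$ contains at most three curves $C_i$. Note that $z_i=\oN\cdot C_i'\le0$ if $C_i\not\subset D$.

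\begin{lemma}
If $n>2$, then $\xi\ge5$.
\end{lemma}

\begin{proof}
Since $\tau>2$, we can choose $5-d$ singular fibres with $C_i\not\subset D$. Let $K'=K-\sum C_i'$, the sum being over these fibres, and let $Q=-K'-\oN$. Then $K'^2=5$, so that $5-Q^2=2k+2\sum z_i-\oN^2\le\xi$. But $Q\cdot L\ge\oP\cdot L>0$ and $Q\cdot F=2-n<0$. Hence $Q^2\le0$ by the Hodge index theorem.
\end{proof}

\begin{lemma}
If $\frac54\le n\le2$, then $\xi\ge g(m)$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}
\label{equation:harmonic}
\sum\frac{z_i(n-z_i)}{n}\le4-\frac V2.
\end{equation}
If $D$ contains at most three curves $C_i$, then the sum is at most $\frac{3n}4\le\frac32$, which suffices. Otherwise $\frac V4\le\frac54\le\tau<2$. For a singular fibre, the nefness of $\oP$ gives $z_i\le L\cdot C_i'$ and $n-z_i=\oN\cdot C_i\le L\cdot C_i$. Using the monotonicity of the harmonic mean, and then \eqref{equation:conic-bundle} for $M=L$, we get
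$$
\sum\frac{z_i(n-z_i)}{n}\le\sum\frac{(L\cdot C_i)(L\cdot C_i')}{\tau}=2\tau+\frac V\tau-V.
$$
The right hand side is convex in $\tau$, and it equals $4-\frac V2$ at $\tau=\frac V4$ and at $\tau=2$. This proves \eqref{equation:harmonic}.

Put $u=2-n$ and $\zeta_i=\min\{z_i,n-z_i\}$, so that $\zeta_i=0$ for smooth fibres. One checks the identities
\begin{gather*}
\eta_i=u\max\{2\beta_i,2\alpha_i-n\}-\zeta_i(2n-2-\zeta_i),\\
\zeta_i(2n-2-\zeta_i)=(n-1)z_i(n-z_i)+\frac{u(n-1)^2}4-u\Big(\zeta_i-\frac{n-1}2\Big)^2.
\end{gather*}
Let $\gamma=\min\{u,2(m-n)\}\le1$. By \eqref{equation:alternative}, either $e\ge2\gamma(m-\alpha)$, or $m-\beta<\frac12$ and hence $2\beta\ge2m-n$. In both cases
$$
u\max\{2\beta,2\alpha-n\}+e\ge\gamma(2m-n).
$$
There are at most seven singular fibres, so \eqref{equation:fibres} and \eqref{equation:harmonic} give
\begin{align*}
\xi&\ge2n+n^2-\Big(4-\frac V2\Big)n(n-1)-\frac74u(n-1)^2+\gamma(2m-n)\\
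&=V+(5-V)u\,\frac{n+1}2-\Delta_0(n)+\gamma(2m-n).
\end{align*}
Since $u\ge(2-m)_+$, the assertion follows from Lemma~\ref{lemma:Delta}(3).
\end{proof}

This proves Proposition~\ref{proposition:small}.

\section{Large divisors}
\label{section:large}

We will use two pairs of constants:
\begin{equation}
\label{equation:constants}
(\kappa,\ell)=\Big(\frac{3V+17}{20},\frac{3V}8\Big)\ \text{for types (I) and (II)},\qquad(\kappa,\ell)=\Big(\frac75,\frac12\Big)\ \text{for type (III)}.
\end{equation}
Note that $1\le\kappa\le\frac85$. Also $\ell\le\frac{3V}8$, since type (III) occurs only if $V>\frac72$.

\begin{proposition}
\label{proposition:large}
Suppose that $N_{t'}$ is large, and let $(\kappa,\ell)$ correspond to its type. Then, at every time $t\in[t',T)$ at which $\lambda>0$, one has
\begin{equation}
\label{equation:large}
\lambda\le\ell\qquad\text{and}\qquad q-\frac h3\ge\kappa\lambda-\frac x2.
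\end{equation}
\end{proposition}

Fix such a time $t$, and put
$$
W=q-\frac h3+\frac x2=q+\frac x2-\frac a3+\frac\lambda3.
$$
We have to show that $\lambda\le\ell$ and $W\ge\kappa\lambda$. By \eqref{equation:Hodge},
\begin{equation}
\label{equation:W}
W\ge\frac a6+\frac\lambda3+\frac{Ve+kx}{2a}.
\end{equation}

\begin{lemma}
\label{lemma:type-I}
If $K+D$ is pseudo-effective, then \eqref{equation:large} holds with the first pair of constants.
\end{lemma}

\begin{proof}
If $D$ had at worst nodes, then \eqref{equation:nodal} would give $\lambda\le-(K+D)\cdot\oP\le0$. So $(S,D)$ is not log canonical at some point $p$. Let $B$ be the connected component of $D$ that contains $p$, and let $B_Y$ be its reduced preimage on $Y$. Then
$$
\pi_*\mathcal{O}_Y(K_Y+B_Y)=\mathcal{O}_S(K+B)\otimes\mathcal{J},
$$
where $\mathcal{J}$ is the ideal of functions that vanish to order at least $\ord_E(B)-A(E)$ along every $E\subset B_Y$. The sheaf $\mathcal{O}_S/\mathcal{J}$ has finite support, which contains $p$. Since $B_Y$ is connected and $Y$ is rational, we have $h^1(K_Y+B_Y)=h^1(-B_Y)=0$. Hence $H^1(\mathcal{O}_S(K+B)\otimes\mathcal{J})=0$, and $H^0(K+B)$ surjects onto $\mathcal{O}_S/\mathcal{J}$.

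Choose a non-zero element of $\mathcal{O}_S/\mathcal{J}$ that is annihilated by the ideal $\mathfrak{m}_p$, and lift it to a section with divisor $R\in|K+B|$. Then
$$
\ord_E(B-R)\le A(E)+\ord_E(\mathfrak{m}_p)
$$
for $E\subset B_Y$, while $\ord_E(B-R)\le0$ for all other $E$. Let $Z_p=\sum\ord_E(\mathfrak{m}_p)E$. This is the pull back of the exceptional curve of the blow up of $p$, so that $Z_p^2=-1$. Since $B-R\sim-K$, intersecting with $P$ gives $a\le h+Z_p\cdot P$. Thus
$$
\lambda\le Z_p\cdot P=-Z_p\cdot Z\le\sqrt e
$$
by the Cauchy--Schwarz inequality. Moreover $2\,\ord_E(\mathfrak{m}_p)\le A(E)$, so that $2\lambda\le h$, that is, $3\lambda\le a$. In particular, $\lambda\le\frac V3\le\ell$.

Put $r=\frac a\lambda\ge3$. Then \eqref{equation:W} gives $\frac W\lambda\ge\frac r6+\frac13+\frac V{2r}$. The right hand side is at least $1$ for $V=1$, and it is at least $\frac13+\sqrt{5/3}>\frac85$ for $V=5$. Both it and $\kappa$ are affine in $V$, so that $W\ge\kappa\lambda$.
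\end{proof}

As $D$ grows with $t$, this settles type (I). For the other types we use the following observation. Let $B\subset D$ be a wide curve with at worst nodes. Write $\oP$ as a non-negative combination of conic and plane classes, and collect the plane classes $\Lambda_j$ with $B\cdot\Lambda_j=2$. This gives $\oP=\sum\theta_j\Lambda_j+M$, where $M$ is nef and $(K+B)\cdot M\ge0$. Put $\theta=\sum\theta_j$. Using \eqref{equation:nodal} and $\Lambda_i\cdot\Lambda_j\ge1$, we get
\begin{equation}
\label{equation:wide}
\lambda\le-(K+B)\cdot\oP\le\theta,\qquad a=3\theta-K\cdot M\ge3\lambda,\qquad x+e=\oP^2\ge\lambda^2.
\end{equation}

\begin{lemma}
If $N_{t'}$ is of type \textup{(III)}, then \eqref{equation:large} holds with the second pair of constants.
\end{lemma}

\begin{proof}
Apply \eqref{equation:wide} to $B=D_{t'}$. Since $k\ge\frac72$, we get $\lambda\le\frac{V-k}3\le\frac12$. By \eqref{equation:W},
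$$
W\ge\frac a6+\frac\lambda3+\frac{7\lambda^2}{4a}\ge\Big(\frac13+\sqrt{7/6}\Big)\lambda>\frac75\lambda.\qedhere
$$
\end{proof}

\begin{lemma}
If $N_{t'}$ is of type \textup{(II)}, then \eqref{equation:large} holds with the first pair of constants.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:type-I}, we may assume that $K+D$ is not pseudo-effective. Then $D$ has simple normal crossings. Let $F$ and $H$ be as in Definition~\ref{definition:large}, let $n\ge\frac54$ be the coefficient of $H$ at time $t$, and let $B=H+C_1+C_2+C_3+C_4\subset D$. The divisor $B-2F$ has square $H^2$ and anticanonical degree $H^2+2\ge1$. So it is effective by the Riemann--Roch theorem.

Suppose first that $D\cdot F\ge2$. The class $F$ meets all other conic classes and all plane classes positively, so that $D$ is wide. Apply \eqref{equation:wide} to $D$. Then $\lambda\le\frac V3\le\ell$. The morphism given by $\Lambda_j$ maps $D$ onto a conic, together with finitely many points. A component of $D$ that is mapped to a point or a line meets at most three other components. Therefore $H\cdot\Lambda_j=2$ and $\oN\cdot\Lambda_j\ge\frac52$. Since $-K\cdot M\le V$, Lemma~\ref{lemma:Hodge} gives $L\cdot M-\frac12M^2\ge-\frac12K\cdot M\ge\frac a3-\theta$. Hence
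$$
q+\frac x2\ge L\cdot\oP-\frac{\oP^2}2\ge\sum\theta_j\oN\cdot\Lambda_j+L\cdot M-\frac{M^2}2\ge\frac a3+\frac32\theta,
$$
and $W\ge\frac{11}6\lambda\ge\kappa\lambda$.

Now suppose that $D\cdot F=1$. Use \eqref{equation:conic-bundle} for the class $\oP$. Then $0\le p_i\le\sigma$ and $n+\sigma=L\cdot F\ge2$. Put $p'=\sum_{i\le4}p_i\le4\sigma$ and $p''=\sum_{i>4}p_i$. By \eqref{equation:nodal}, we have $h\ge B\cdot\oP\ge\omega+4\sigma-p'$, so that
$$
0<\lambda\le\omega-\sigma-p''\le\omega\le h.
$$
Thus $\lambda\le\frac a2\le\frac12(V-\frac54)\le\ell$. Next, $q+\frac x2\ge\oN\cdot\oP+\frac12\oP^2\ge n\omega+\frac12\oP^2$. Together with \eqref{equation:conic-bundle} and $p_i^2\le\sigma p_i$, this gives
$$
W-\frac53\lambda\ge(n+\sigma-2)\omega+\frac{\sigma^2}2+\frac\sigma3+\Big(\frac13-\frac\sigma2\Big)p'+\Big(\frac53-\frac\sigma2\Big)p''.
$$
It remains to see that the right hand side is non-negative. If $\sigma\le1$, then it is at least $\min\{0,\frac53\sigma-\frac32\sigma^2\}=0$. If $\sigma\ge1$, note that $a\ge h\ge B\cdot\oP\ge2\sigma$, that is, $2\omega\ge p'+p''-\sigma$. Using $n+\sigma-2\ge\sigma-1$, we see that the right hand side is at least $\frac56\sigma-\frac16p'+\frac76p''\ge0$.
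\end{proof}

This proves Proposition~\ref{proposition:large}.

\section{Proof of the main theorem}
\label{section:proof}

We verify \eqref{equation:goal}. All constants below depend only on $S$ and $L$. Let $t_1$ be the infimum of the times $t<T$ such that $N_t$ is large, and let $t_1=T$ if there are none. By Proposition~\ref{proposition:large}, for one of the pairs \eqref{equation:constants} the inequalities \eqref{equation:large} hold at all times $t\in(t_1,T)$ with $\lambda>0$. Let $\phi$ be the function attached to this pair in Lemma~\ref{lemma:phi}. Put $x_1=x(t_1)$ and $y_1=V-x_1$.

Let $t_0$ be the last time in $[0,t_1]$ with $m\le1$. Lemma~\ref{lemma:tangent} gives $2h\ge2q+(t_0-t)\dot y$. Since $x-\lambda=k+h-y$ and $\xi=2k+2q-y$, integration by parts yields
\begin{equation}
\label{equation:first}
2\int_0^{t_1}(x-\lambda)\,dt\ge\int_0^{t_1}\xi\,dt-(t_1-t_0)y_1.
\end{equation}

Let $t_*$ be the last time in $[0,T]$ with $m\le\frac13$. We claim that
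\begin{equation}
\label{equation:monotone}
2(x-\lambda)-\frac{d}{dt}\Big((t-t_*)_+\phi(x)\Big)\ge(x-2\lambda)_+
\end{equation}
for almost all $t>t_1$. If $t<t_*$, then $q\le\frac h3$. So $x\ge2\lambda$ by \eqref{equation:large}, and the claim follows. If $t>t_*$, then $(t-t_*)\dot y\ge2(q-\frac h3)_+$ by Lemma~\ref{lemma:tangent}. So the left hand side of \eqref{equation:monotone} is at least
$$
2x-2\lambda-\phi(x)+2\phi'(x)\Big(q-\frac h3\Big)_+.
$$
This is at least $x-2\lambda$, because $\phi(x)\le x$. For $\lambda>0$, it is also non-negative by \eqref{equation:large} and Lemma~\ref{lemma:phi}(2). This proves the claim. Integrating it, we get
\begin{equation}
\label{equation:second}
2\int_{t_1}^T(x-\lambda)\,dt\ge-(t_1-t_*)_+\phi(x_1)+\int_{t_1}^T(x-2\lambda)_+\,dt.
\end{equation}

Let
$$
G(u)=g(u)-y_1\mathbf{1}_{\{u>1\}}-\phi(x_1)\mathbf{1}_{\{u>1/3\}}.
$$
Since $L-N$ is big, $m$ is at most the inverse of the $\alpha$-invariant $\alpha(S,L)>0$. Hence Lemma~\ref{lemma:integral} gives a constant $\epsilon_1\in(0,1)$ such that $\int_0^u(G-\epsilon_1g)\ge0$ for all $u\le m(t_1)$. On the set where $m>0$, the inverse function $t(m)$ is concave, so that $\frac{dt}{dm}$ is non-negative and non-increasing. As $G(0)=g(0)=0$, the second mean value theorem gives
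$$
\int_0^{t_1}(1-\epsilon_1)g(m)\,dt-(t_1-t_0)y_1-(t_1-t_*)_+\phi(x_1)=\int_0^{t_1}(G-\epsilon_1g)(m)\,dt\ge0.
$$
By Proposition~\ref{proposition:small}, we have $\xi\ge g(m)$ for $t<t_1$. So the sum of \eqref{equation:first} and \eqref{equation:second} gives
$$
2\int_0^T(x-\lambda)\,dt\ge\epsilon_1\int_0^{t_1}\xi\,dt+\int_{t_1}^T(x-2\lambda)_+\,dt.
$$

It remains to compare the right hand side with $\int_0^Ty\,dt$. Choose $C$ such that $-CK-L$ is nef. Since $0\le k\le\xi$ by Lemma~\ref{lemma:Hodge}, we have
$$
y=2L\cdot N-N^2\le2Ck+\xi\le(2C+1)\xi.
$$
If $t>t_1$ and $y\le\frac18$, then $x-2\lambda\ge\frac V4-y\ge y$. Therefore
$$
\int_0^T(x-\lambda)\,dt\ge\epsilon_2\int_{\{y\le1/8\}}y\,dt
$$
for a constant $\epsilon_2>0$. If $y(T)\le\frac18$, we are done. Otherwise let $y(t')=\frac1{16}$ and $y(t'')=\frac18$. The function $\sqrt x$ is concave, because $N_t$ is convex and $\sqrt{\vol}$ is concave and increasing. Thus $T-t''\le C'(t''-t')$ for a constant $C'$, and
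$$
\int_{t''}^Ty\,dt\le VC'(t''-t')\le16VC'\int_{t'}^{t''}y\,dt.
$$
This gives \eqref{equation:goal}, and Theorem~\ref{theorem:main} follows from Lemma~\ref{lemma:reduction}.

\section{Unstable polarizations}
\label{section:unstable}

Here we prove Theorem~\ref{theorem:unstable}. Let $\Lambda$ be a plane class on $S$, and let $E_1,\ldots,E_r$ be the corresponding exceptional curves. Take rational numbers $b<1$ close to $1$ and $0<\delta\ll1-b$. Put $b_2=b_3=b$ and $b_i=\delta$ for $i\ge4$. Then
$$
L=3\Lambda-E_1-\sum_{i\ge2}b_iE_i
$$
is ample. The $(-1)$-curves $C_i\sim\Lambda-E_1-E_i$ are disjoint, each of them meets $E_1$ transversally in one point, and $L\cdot C_i=2-b_i$. The divisor
$$
L-2E_1-\sum_{i\ge2}b_iC_i\sim_{\mathbb{Q}}\Big(3-\sum_{i\ge2}b_i\Big)(\Lambda-E_1)
$$
is nef. So $L-2E_1$ becomes nef after the curves $C_i$ are contracted.

In this situation, for every rational $t\in(2-\delta,2)$, one obtains a test configuration of $(S,L)$ from the deformation to the normal cone of $E_1$ by flopping the curves $C_i$. By \cite[\S3]{CMG2}, its Donaldson--Futaki invariant is
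$$
2t+2t^2-\frac23\nu(L)\Big(3t^2+t^3-\sum_{i\ge2}(t-2+b_i)^3\Big).
$$
As $\delta\to0$, we have $t\to2$ and $\nu(L)\to\frac{4-b}{4-b^2}$. So this invariant tends to
$$
12-\frac{4(4-b)(10-b^3)}{3(4-b^2)}=-\frac{4(1-b)^2(b^2-2b+4)}{3(4-b^2)}<0.
$$
At the same time $V(L)\to\frac{2(4-b)^2}{4-b^2}$, which tends to $6$ as $b\to1$. This proves Theorem~\ref{theorem:unstable}.

\appendix
\section{Inequalities}
\label{section:inequalities}

We use the functions $\Delta_0$, $\Delta_1$, $\Delta$ and $g$ of Section~\ref{section:trees}.

\begin{lemma}
\label{lemma:Delta}
Let $m=1+s$, where $0\le s\le2$.
\begin{enumerate}
\item One has $2-4s+s^2+\min\{\frac32s,\frac38\}\le\Delta(m)$.
\item One has $2-4s+4s^2\le\Delta(m)$ if $s\le\frac12$, and $\frac34+2s-3s^2\le\Delta(m)$ if $s\ge\frac12$.
\item If $\frac54\le n\le\min\{m,2\}$ and $\gamma=\min\{2-n,2(m-n)\}$, then $\Delta_0(n)-\gamma(2m-n)\le\Delta(m)$.
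\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\Delta_0(m)\ge\frac{19}{10}(1-s)$, because $2-\frac s2+\frac74s^2\ge2-\frac1{28}$.

(1) For $s\le\frac12$, we have $2-\frac52s+s^2\le\Delta_0(m)$. The convex function $\frac{19}8-4s+s^2$ is at most $\frac{19}{10}(1-s)$ on $[\frac12,1]$ and is negative on $[1,2]$, as one sees at the endpoints.

(2) For $s\le\frac12$, we have $\Delta_0(m)-(2-4s+4s^2)=\frac s4(6-7s-7s^2)\ge0$. For $u=1-s\ge0$, we have
$$
\Delta_0(m)-\Big(\frac34+2s-3s^2\Big)=\frac14\Big(\frac12+\frac12+7u^3-3u\Big)\ge0
$$
by the inequality of arithmetic and geometric means. For $s\ge1$, we have $\frac34+2s-3s^2<0$.

(3) Suppose that $\gamma=2(m-n)$. Then $m\le2$. For $v\in[\frac14,1]$, we have $-\Delta_0'(1+v)=\frac52-\frac92v+\frac{21}4v^2\le2(1+v)$. Hence $\Delta_0(n)-\Delta_0(m)\le2m(m-n)\le\gamma(2m-n)$.

Suppose that $\gamma=2-n$. Then $\gamma\le\frac34$, and
$$
\Delta_0(n)-\gamma(2m-n)=\gamma\Big(\frac{21}4-2m-4\gamma+\frac74\gamma^2\Big)\le\gamma\Big(\frac{21}4-2m\Big)-\frac83\gamma^2\le\frac38\Big(\frac{21}8-m\Big)_+^2.
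$$
For $m\ge\frac{15}8$, the last expression is $\Delta_1(m)$. On $[1,\frac{15}8]$ it is convex, and at both endpoints it is less than $\frac{19}{10}(2-m)$. So it is at most $\Delta_0(m)$ there.
\end{proof}

\begin{lemma}
\label{lemma:phi}
Let $(\kappa,\ell)$ be one of the pairs \eqref{equation:constants}, and let $x^*=2\ell(\kappa-\sqrt{\kappa^2-\kappa})$. Let $\phi$ be the continuous function on $[0,\infty)$ that equals
$$
\phi(x)=\frac{x(2\ell-x)}{2\kappa\ell-x}
$$
for $x<x^*$ and is constant for $x\ge x^*$. Denote its right derivative by $\phi'$. Then
\begin{enumerate}
\item $\phi$ is concave and non-decreasing, $\phi(x)\le\frac x\kappa$ and $\phi(x^*)<1$;
\item $2x-2\lambda-\phi(x)+\phi'(x)(2\kappa\lambda-x)\ge0$ for all $\lambda\le\ell$;
\item $x-\phi(x)\ge(\kappa-1)\phi(x)+\frac{\kappa(\kappa-1)}{2\ell}\phi(x)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x<x^*$, we have $\phi(x)=x+2\ell(\kappa-1)-\frac{4\ell^2\kappa(\kappa-1)}{2\kappa\ell-x}$. This function is concave and increasing on $[0,x^*)$, and $\phi'(0)=\frac1\kappa$. Moreover,
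$$
\phi(x^*)=2x^*-2\ell=\frac{2\ell}{2\kappa-1+2\sqrt{\kappa^2-\kappa}}.
$$
For the second pair this is less than $\frac12$. For the first pair the denominator is concave in $V$. It equals $1$ at $V=1$ and exceeds $4$ at $V=5$, so it is greater than $2\ell=\frac34V$.

(2) For $x<x^*$, we have $(2\kappa\ell-x)\phi'-\phi=2\ell-2x$. So the expression equals $2(\ell-\lambda)(1-\kappa\phi')\ge0$. For $x\ge x^*$, it equals $2(x-x^*)+2(\ell-\lambda)\ge0$.

(3) We may assume that $x\le x^*$. Then $x=\kappa\phi+\frac{x(x-\phi)}{2\ell}$, and it remains to use $x\ge\kappa\phi$.
\end{proof}

\begin{lemma}
\label{lemma:integral}
There is $\epsilon_0>0$, depending only on $V$, such that for both pairs \eqref{equation:constants}, all $x\ge0$ and all $m\ge\frac13$, one has
$$
\int_0^mg-(m-1)_+(V-x)-\Big(m-\frac13\Big)\phi(x)\ge\epsilon_0.
$$
\end{lemma}

\begin{proof}
Denote the left hand side by $I$, and write $\phi=\phi(x)$. For $m\le1$, we have $\int_0^mg\ge m-\frac13$, since the right hand side is the tangent line at $m=\frac12$. Thus $I\ge(1-\phi(x^*))\int_0^{1/3}g>0$.

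Let $m\ge1$ and $s=\min\{m-1,1\}$. We have $\int_0^1g=\frac76$, $\int\Delta_0=\frac{17}{16}$ and $\int\Delta_1=\frac{27}{512}$, and $\frac76-\frac{17}{16}-\frac{27}{512}>\frac1{20}$. With $u=1-s$, we also have
$$
\int_m^\infty\Delta_0=u^2\Big(\frac{13}8-u+\frac7{16}u^2\Big)\ge u^2,\qquad\int_1^m(2-v)_+\,dv\ge\frac s2.
$$
Since $x\ge\phi$, it follows that
$$
I\ge\frac1{20}+(1-s)^2+s\Big(x-\phi+\frac{5-V}2\Big)-\frac23\phi.
$$
Let $\delta=b_1\phi+b_2\phi^2$, where $(b_1,b_2)=(\frac35,\frac14)$ for the first pair, and $(b_1,b_2)=(\frac25,\frac{14}{25})$ for the second. In the two cases $\phi<1$ and $\phi<\frac12$, respectively, so that $\delta\le\frac{17}{20}\phi$. Lemma~\ref{lemma:phi}(3) gives $x-\phi\ge\delta$ for the second pair. For the first pair we have $\frac\kappa V\ge\frac8{25}$, and it gives $x-\phi\ge\frac{V-1}4\delta\ge\delta-\frac{5-V}4$. Finally, $(1-s)^2+s\delta\ge\delta-\frac{\delta^2}4\ge\delta-\frac{\phi^2}5$. Therefore
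$$
I\ge\frac1{20}-\Big(\frac23-b_1\Big)\phi+\Big(b_2-\frac15\Big)\phi^2\ge\frac1{20}-\frac{(\frac23-b_1)^2}{4(b_2-\frac15)}.
$$
The last fraction is $\frac1{45}$ for the first pair and $\frac4{81}$ for the second. Both are less than $\frac1{20}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} C.~Arezzo, F.~Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. \textbf{196} (2006).

\bibitem{Berman} R.~Berman, \emph{K-polystability of $\mathbb{Q}$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. \textbf{203} (2016).

\bibitem{BJ} S.~Boucksom, M.~Jonsson, \emph{A non-Archimedean approach to K-stability, II: divisorial stability and openness}, J. Reine Angew. Math. \textbf{805} (2023); arXiv:2206.09492.

\bibitem{CMG1} I.~Cheltsov, J.~Martinez-Garcia, \emph{Stable polarized del Pezzo surfaces}, arXiv:1606.04370.

\bibitem{CMG2} I.~Cheltsov, J.~Martinez-Garcia, \emph{Unstable polarized del Pezzo surfaces}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1707.06177.

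\bibitem{ChenCheng} X.~Chen, J.~Cheng, \emph{On the constant scalar curvature K\"ahler metrics (II): existence results}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem{Corti} A.~Corti, \emph{Singularities of linear systems and 3-fold birational geometry}, in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. \textbf{281}, 2000.

\bibitem{Dervan} R.~Dervan, \emph{Alpha invariants and K-stability for general polarizations of Fano varieties}, Int. Math. Res. Not. (2015).

\bibitem{DL} R.~Dervan, E.~Legendre, \emph{Valuative stability of polarised varieties}, arXiv:2010.04023.

\bibitem{Donaldson} S.~Donaldson, \emph{Constant scalar curvature metrics on toric surfaces}, Geom. Funct. Anal. \textbf{19} (2009).

\bibitem{Fujita} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbb{Q}$-Fano varieties}, arXiv:1602.00901.

\bibitem{HongWon} K.~Hong, J.~Won, \emph{Alpha invariant for general polarizations of del Pezzo surfaces of degree 1}, arXiv:1606.01418.

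\bibitem{LS} C.~LeBrun, S.~Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. \textbf{4} (1994).

\bibitem{Li} C.~Li, \emph{Geodesic rays and stability in the cscK problem}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022); arXiv:2001.01366.

\bibitem{LSY} H.~Li, Y.~Shi, Y.~Yao, \emph{A criterion for the properness of the K-energy in a general K\"ahler class}, arXiv:1311.1032.

\bibitem{LiWang} H.~Li, B.~Wang, \emph{Calabi-energy sublevels, K-stability and Calabi flow}, arXiv:2611.14189.

\bibitem{Tian} G.~Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. \textbf{101} (1990).

\bibitem{ZZ} J.~Zhang, K.~Zhou, \emph{Noncollapsed cscK surfaces and K-stability via special test configurations}, arXiv:2612.23416.

\bibitem{Zhang} K.~Zhang, \emph{A quantization proof of the uniform Yau--Tian--Donaldson conjecture}, J. Eur. Math. Soc. \textbf{26} (2024).

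\end{thebibliography}

\end{document}
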